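\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmrk}[thm]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\mH}{\mathcal{H}}
\newcommand{\abs}[1]{\left\vert{#1}\right\vert}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\Per}{Per}
\DeclareMathOperator{\dv}{div}

\title{A Short Construction of Allen-Cahn Solutions\\ with a Prescribed Triple Junction at Infinity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof that the system
\[
\Delta U=\nabla_uW(U),
\]
with $W$ a triple-well potential having no symmetry, has a locally minimizing solution on the plane whose blowdowns approach a minimal triple junction. The theorem is due to Sandier and Sternberg and to Alikakos and Geng. Our argument rests on a one-dimensional estimate along the sides of concentric triangles, a calibration, and a nearly optimal choice of the center of the triangles. It also shows that the whole family of blowdowns converges, and that the limiting junction can be prescribed.
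\end{abstract}

\section{Introduction}

We are concerned with solutions $U:\R^2\to\R^m$, $m\geq2$, of
\begin{equation}
\Delta U=\nabla_uW(U),\label{PDE}
\end{equation}
the Euler-Lagrange system of the energy
\[
E(u,\Omega)=\int_\Omega e(u)\,dx,\qquad e(u):=\frac12\abs{\nabla u}^2+W(u).
\]
The potential $W:\R^m\to[0,\infty)$ is of class $C^2$ and vanishes at exactly three points $p_1,p_2,p_3$. We suppose that for some positive constants $b$ and $M$,
\begin{equation}
D^2W(p_i)\geq bI\quad\mbox{for }i=1,2,3,\qquad\quad p\cdot\nabla W(p)\geq0\quad\mbox{for }\abs p\geq M.\label{Whyp}
\end{equation}
The cost of a transition is measured by the distance
\[
d(p,q):=\inf\left\{\int_0^1\sqrt{2W(\gamma)}\,\abs{\gamma'}\,dt:\ \gamma\in C^1([0,1];\R^m),\ \gamma(0)=p,\ \gamma(1)=q\right\},
\]
and the numbers $c_{ij}:=d(p_i,p_j)$ are required to satisfy
\begin{equation}
c_{ij}<c_{ik}+c_{kj}.\label{triangle}
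\end{equation}
Here and below, $(i,j,k)$ stands for an arbitrary permutation of $(1,2,3)$. Under these hypotheses any two wells are joined by a minimizing heteroclinic, see \cite[Thm.~3]{MS} or \cite{ZS}. That is, there are curves $\zeta_{ij}\in C^2(\R;\R^m)$ with
\begin{equation}
\zeta_{ij}(-\infty)=p_i,\qquad \zeta_{ij}(+\infty)=p_j,\qquad \int_\R e(\zeta_{ij})\,dt=c_{ij}.\label{hetero}
\end{equation}
We fix one for each pair of wells, with the convention $\zeta_{ji}(t)=\zeta_{ij}(-t)$.

A {\it triple junction} is a map $u^*$ equal to $p_i$ on $S_i$, where $S_1,S_2,S_3$ are the open sectors cut out by three rays from the origin, and their opening angles $\alpha_i$ obey
\begin{equation}
\frac{\sin\alpha_1}{c_{23}}=\frac{\sin\alpha_2}{c_{13}}=\frac{\sin\alpha_3}{c_{12}}.\label{tj}
\end{equation}
We write $\mathcal A$ for the set of triple junctions, and $u_R(x):=u(Rx)$ for the blowdowns of a map $u$. We will prove:

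\begin{thm}\label{main}
For every $u^*\in\mathcal A$, the system \eqref{PDE} has a bounded solution $U\in C^2(\R^2;\R^m)$ with the following two properties on every compact set $K\subset\R^2$. First, $U$ is a local minimizer:
\begin{equation}
E(U,K)\leq E(V,K)\quad\mbox{for all }V\in H^1_{loc}(\R^2;\R^m)\mbox{ with }V=U\mbox{ on }\R^2\setminus K.\label{locmin}
\end{equation}
Second,
\begin{equation}
\lim_{R\to\infty}\|U_R-u^*\|_{L^1(K)}=0.\label{limit}
\end{equation}
In particular, ${\rm dist}_{L^1(K)}(U_R,\mathcal A)\to0$ as $R\to\infty$.
\end{thm}

\begin{rmrk}
This contains Theorem 1.1 of Sandier and Sternberg \cite{SS}. There $m=2$, the heteroclinics are assumed to be unique, and the conclusion is convergence to the set $\mathcal A$.
\end{rmrk}

Let us recall what is known. Entire triple junction solutions were first found by Bronsard, Gui and Schatzman \cite{BGS}, among maps with the symmetries of an equilateral triangle. Fusco \cite{Fusco} later required only the rotations. Symmetry was removed altogether in \cite{SS} and, independently, by Alikakos and Geng \cite{AG1,AG2}. Geng \cite{G1} then proved that the blowdown limit is unique, as had been conjectured in \cite{SS}, and he obtained finer asymptotics in \cite{G2}. For one particular quartic potential the minimizer is explicit, see \cite{G3}.

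The proof in \cite{SS} blows up the local minimizers of \cite{SZi} at a point found by a degree argument, and then classifies all possible blowdowns. This is done through a quantitative equipartition estimate or, as remarked there, through the classification of minimizing partitions of the plane. On either route one needs $\Gamma$-convergence with boundary data, the regularity theory of partitions, and a rigidity theorem to exclude a two-phase limit. The proof in \cite{AG1,AG2} rests on tight energy bounds obtained by slicing in two directions, a localization of the diffuse interface, and a backward induction. Recently Alikakos, Fusco and Geng \cite{AFG} have combined bounds and localization of this type with an iteration that tracks the center and the angles from scale to scale, and so have constructed four-junction solutions with a prescribed blowdown.

Our proof uses none of these results, nor any density estimate or maximum principle. Apart from \eqref{hetero}, it draws only on linear elliptic regularity and on textbook properties of Sobolev and $BV$ functions. We gain this economy by studying only the solution that we construct. The theorems of \cite{SS,G1} about {\it arbitrary} local minimizers are bypassed, not reproved.

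In Section \ref{construction} we introduce the triangle $T$ whose sides are perpendicular to the rays of $u^*$ and have lengths $c_{ij}$. With $\sigma:=c_{12}+c_{13}+c_{23}$, we produce Dirichlet minimizers $u^n$ on large discs, extended to the plane, whose energy in any translate of $RT$ is at most $\sigma R+C$ for large $R$. The difficulty is to find a point from which $u^n$ looks like a junction at all scales larger than a constant independent of $n$.

Section \ref{blowdown} contains the two tools for this. Suppose that $u^n$ is near the expected wells on a fixed fraction of the boundary of $x+sT$, for all $s\geq\rho$. Lemma \ref{slicing} then carries the energy bound $\sigma s+C$ inward from infinity to all $s\geq\rho$. This bound leaves no slack in the calibration inequality, so the blowdowns can only converge to translates of $u^*$, cf.\ Proposition \ref{rigid}. In Section \ref{center} we choose $x$ so as to make $\rho$ nearly as small as possible. If $\rho$ were large, moving $x$ to the vertex of the limiting translate would halve it. Hence $\rho$ stays bounded, and the theorem follows.

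Several ingredients come from earlier work. Composing with the distance to the wells is the classical device of \cite{Baldo}, and the disjoint metric balls of radii $t_i$ used below appear in \cite{SS}. The calibration is the paired calibration of Lawlor and Morgan \cite{LM}. Dirichlet minimizers on discs, and a competitor with bounded excess energy, are the starting point of \cite{AG1}. Slicing by concentric circles is used in \cite{G2} to carry a sharp energy bound inward, once exponential decay of the solution is known, and large equilateral triangles are used in \cite{BGS,G3}. Our choice of center is an instance of the point-picking familiar in blow-up analysis. It does the job of the iterations in \cite{AG1,AFG}.

\section{Construction of the approximating minimizers}\label{construction}

From now on $u^*\in\mathcal A$ is fixed, and $B_r$ is the open disc of radius $r$ about the origin. We enlarge $M$ so that $\abs{\zeta_{ij}}\leq M$, and we call a map $u:\R^2\to\R^m$ {\it admissible} if it is locally Lipschitz and $\abs u\leq M$.

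\subsection{The triangle and the phase functions}

The angles $\alpha_i$ add up to $2\pi$, so at least two of them lie in $(0,\pi)$. By \eqref{tj}, all three do. Let $\nu_k$ be the unit vector along the ray separating $S_i$ from $S_j$, and set
\[
T:=\{x:\ x\cdot\nu_k<1\mbox{ for }k=1,2,3\},\qquad T_s:=sT.
\]
Then $T$ is a triangle circumscribed about the unit circle. We denote by $L_k=[a_i,a_j]$ the side that touches the circle at $\nu_k$. The vertex $a_i$ lies on the bisector of $S_i$, and the angle of $T$ there is $\pi-\alpha_i$.

By \eqref{tj} and the law of sines, $\abs{a_i-a_j}=\mu c_{ij}$ for a single constant $\mu>0$. Replacing $W$ by $\mu^2W$ multiplies every $c_{ij}$ by $\mu$, and it affects Theorem \ref{main} only through a dilation of the variable $x$. We may therefore assume that
\begin{equation}
\abs{a_i-a_j}=c_{ij}.\label{sides}
\end{equation}
Thus $T$ has perimeter $\sigma=c_{12}+c_{13}+c_{23}$. Integrating the outer normal over $\partial T$ gives
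\begin{equation}
c_{23}\nu_1+c_{13}\nu_2+c_{12}\nu_3=0.\label{balance}
\end{equation}

The points $\nu_k$ divide $\partial T$ into six segments $I_{ik}:=[a_i,\nu_k]$, and $I_{ik}\setminus\{\nu_k\}\subset S_i$. The two segments issuing from $a_i$ are tangent to the circle, so they have a common length $t_i>0$, and
\begin{equation}
t_i+t_j=c_{ij}.\label{tt}
\end{equation}
Since $a_i-a_j$ is orthogonal to $\nu_k$ and $(a_i-a_j)\cdot a_i=c_{ij}t_i>0$, we also have
\begin{equation}
S_i=\{x:\ a_i\cdot x>a_j\cdot x\ \mbox{ and }\ a_i\cdot x>a_k\cdot x\}.\label{sectors}
\end{equation}

In the target we define
\[
\phi_i(p):=\max\{t_i-d(p,p_i),0\},\qquad A_i:=\{p:\ \phi_i(p)>0\}.
\]
By \eqref{tt} the sets $A_i$ are pairwise disjoint. Also $\phi_i(p_i)=t_i$, $\phi_i(p_j)=0$, and
\begin{equation}
\abs{\phi_i(p)-\phi_i(q)}\leq d(p,q)\leq\abs{p-q}\,\max_{[p,q]}\sqrt{2W}.\label{lip}
\end{equation}
Let $u$ be a locally Lipschitz map of one or two variables. Then \eqref{lip} gives $\abs{\nabla\phi_i(u)}\leq\sqrt{2W(u)}\abs{\nabla u}\leq e(u)$ a.e., where $\nabla\phi_i(u)$ denotes the gradient of the composition. This gradient vanishes a.e.\ on $\{\phi_i(u)=0\}$. Hence, almost everywhere,
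\begin{equation}
\abs{\nabla\phi_i(u)}\leq e(u)\one_{\{u\in A_i\}},\qquad\mbox{and so}\qquad\sum_i\abs{\nabla\phi_i(u)}\leq e(u).\label{MM}
\end{equation}

Next, there is a constant $\kappa>0$ such that
\begin{equation}
W(p)\geq\kappa\,d(p,p_i)\qquad\mbox{whenever }p\in A_i\mbox{ and }\abs p\leq M.\label{kappa}
\end{equation}
Indeed, near $p_i$ we have $d(p,p_i)\leq C\abs{p-p_i}^2$ by \eqref{lip} and $W(p)\geq\frac b4\abs{p-p_i}^2$ by \eqref{Whyp}. Away from $p_i$ the bound follows by compactness, because $t_i<c_{ij}$ and so $\overline{A_i}$ contains no other well.

The following rough resemblance to $u^*$ is all that we will keep track of.

\begin{defn}\label{fits}
An admissible map $f$ {\rm fits} $T$ if, for each of the six segments $I_{ik}$, the mean value of $\phi_i(f)$ over $I_{ik}$ is at least $t_i/2$.
\end{defn}

Since $\phi_i\leq t_i$, such a map takes values in $A_i$ on at least half of $I_{ik}$.

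\subsection{A comparison map and the Dirichlet problem}

\begin{lemma}\label{comparison}
There are an admissible map $v\in C^2(\R^2;\R^m)$ and a constant $C_1$ such that $v_R\to p_i$ locally uniformly in $S_i$ as $R\to\infty$, and
\begin{equation}
E(v,x+T_R)\leq\sigma R+C_1\qquad\mbox{for all }x\in\R^2\mbox{ and }R>\abs x.\label{vbound}
\end{equation}
\end{lemma}

\begin{proof}
Let $Q_k:=\{sy:\ s\geq0,\ y\in L_k\}$ be the cone over $L_k$. Let $\omega_k$ be the convolution of $\one_{Q_k}$ with a standard mollifier supported in $B_1$, so that $\omega_1+\omega_2+\omega_3=1$. With $\tau_{ij}:=(a_j-a_i)/c_{ij}$, we set
\[
v^k(y):=\zeta_{ij}(y\cdot\tau_{ij}),\qquad v:=\omega_1v^1+\omega_2v^2+\omega_3v^3.
\]
This map is admissible and $C^2$, and wherever $\omega_i=0$ we have
\begin{equation}
v-p_i=\omega_j(v^j-p_i)+\omega_k(v^k-p_i).\label{two}
\end{equation}
For $y$ in a compact subset of $S_i$ and $R$ large, $\omega_i(Ry)=0$. By \eqref{sectors}, $Ry\cdot\tau_{ij}$ and $Ry\cdot\tau_{ik}$ tend uniformly to $-\infty$. This proves the convergence of $v_R$.

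Let $N$ be the set of points within distance $1$ of the three rays through the $a_i$. Outside a bounded set, $N$ consists of three half-strips $N_i$, and \eqref{two} holds on $N_i$. There,
\[
e(v)\leq C\sum_{\ell=j,k}\left(|v^\ell-p_i|^2+|\nabla v^\ell|^2\right).
\]
Since $a_i\cdot\tau_{ij}=-t_i<0$, the lines $\{y\cdot\tau_{ij}=t\}$ meet $N_i$ in segments of bounded length, and only for $t$ below some $t_0$. Moreover $\zeta_{ij}-p_i\in H^1(-\infty,t_0)$, by \eqref{hetero} and the non-degeneracy of $p_i$. So the term with $\ell=k$ is integrable over $N_i$, and likewise the term with $\ell=j$. Thus $C_1:=E(v,N)$ is finite.

On $Q_k\setminus N$ we have $v=v^k$. The set $Q_k\cap(x+T_R)$ lies in the strip $\{0\leq y\cdot\nu_k\leq R+x\cdot\nu_k\}$, in which $v^k$ has energy $c_{ij}(R+x\cdot\nu_k)$. Summing over $k$ and using \eqref{balance}, we obtain \eqref{vbound}.
\end{proof}

For each positive integer $n$, the direct method provides a minimizer $u^n$ of $E(\cdot,B_n)$ in $v+H^1_0(B_n;\R^m)$. We extend it by $v$ outside $B_n$. The nearest point projection $\Pi$ onto $\{\abs p\leq M\}$ is $1$-Lipschitz and, by \eqref{Whyp}, does not increase $W$. So we may take $\abs{u^n}\leq M$. Then $u^n$ solves \eqref{PDE} in $B_n$, and $\Delta(u^n-v)$ is bounded there. By the $W^{2,p}$ estimates $u^n\in C^1(\overline{B_n})$, and so $u^n$ is admissible.

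For every $n$ and every $x\in\R^2$, we have
\begin{equation}
u^n(x+R\,\cdot)\mbox{ fits }T\quad\mbox{and}\quad E(u^n,x+T_R)\leq\sigma R+C_1\qquad\mbox{for all large }R,\label{start}
\end{equation}
where the meaning of ``large'' depends on $n$ and $x$. Indeed, once $x+T_R$ contains $B_n$, the second assertion follows from minimality and \eqref{vbound}. For the first, $u^n(x+Ry)=v_R(y+x/R)\to p_i$ for each $y\in\partial T\cap S_i$, and dominated convergence applies.

\section{Analysis of blowdowns}\label{blowdown}

The results of this section hold for admissible maps in general. Neither minimality nor the equation is used.

\subsection{Slicing by concentric triangles}

The phase $p_k$ is not expected on the side $L_k$. We detect its presence there by means of
\[
\beta(f):=\sum_{k=1}^3\max_{L_k}\phi_k(f)\geq0.
\]

\begin{lemma}\label{slicing}
Let $u$ be admissible and $0<r<R$. If $u_s$ fits $T$ for all $s\in[r,R]$, then
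\begin{equation}
E(u,T_r)-\sigma r+\int_r^R\beta(u_s)\,ds\ \leq\ E(u,T_R)-\sigma R+\frac{12}{\kappa}.\label{mono}
\end{equation}
\end{lemma}

\begin{proof}
Fix $s\in[r,R]$, and let $\gamma$ be the restriction of $u$ to the side $sL_k=[sa_i,sa_j]$, as a function of arclength. We estimate separately the energy that $\gamma$ spends in each of the disjoint sets $A_i$, $A_j$ and $A_k$.

Since $u_s$ fits $T$, there is a point of $sI_{jk}$ at which $\gamma\in A_j$. We measure arclength from this point toward the vertex $sa_i$, which is reached at time $\ell$, say. For $0\leq t\leq\ell$ put
\[
h(t):=t_i-\int_0^te(\gamma)\one_{\{\gamma\in A_i\}},\qquad\theta(t):=\int_0^t\one_{\{\gamma\in A_i\}}.
\]
All of $sI_{ik}$ is traversed, so $\theta(\ell)\geq st_i/2$. As $\phi_i(\gamma(0))=0$, inequality \eqref{MM} gives $h\leq t_i-\phi_i(\gamma)$. At times when $\gamma\in A_i$, this and \eqref{kappa} yield
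\[
\kappa h\leq\kappa\,d(\gamma,p_i)\leq W(\gamma)\leq e(\gamma).
\]
Therefore $h'\leq-\kappa\theta'h$ a.e., which means that $h\exp(\kappa\theta)$ is nonincreasing. It follows that $h(\ell)\leq t_i\exp(-\kappa st_i/2)$, and so
\[
\int_{\{\gamma\in A_i\}}e(\gamma)\geq t_i-t_i\exp(-\kappa st_i/2).
\]
The same holds with $j$ in place of $i$. Finally $\phi_k(\gamma(0))=0$, so by \eqref{MM} the energy spent in $A_k$ is at least $\max\phi_k(\gamma)$.

Adding these three contributions on each of the three sides, we find for a.e.\ $s\in[r,R]$ that
\[
\int_{\partial T_s}e(u)\,d\mH^1\geq\sigma+\beta(u_s)-2\sum_{i=1}^3t_i\exp(-\kappa st_i/2).
\]
The subtracted term has integral $12/\kappa$ over $(0,\infty)$. The curves $\partial T_s$ are the level sets of $x\mapsto\max_kx\cdot\nu_k$, whose gradient has length one a.e., so the co-area formula gives \eqref{mono}.
\end{proof}

\subsection{Convergence to a translate of $u^*$}

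We set $C_2:=C_1+12/\kappa$.

\begin{prop}\label{rigid}
Let $U^n$ be admissible maps and $\rho_n$ positive numbers such that
\begin{equation}
U^n_s\mbox{ fits }T\quad\mbox{and}\quad E(U^n,T_s)\leq\sigma s+C_2\qquad\mbox{for all }s\geq\rho_n.\label{hyp}
\end{equation}
Suppose that $r_n\to\infty$ and $\rho_n/r_n\to\lambda\in[0,\infty)$. Then there is a point $z\in\R^2$ such that, along a subsequence, the blowdowns $f^n:=U^n_{r_n}$ converge to $u^*(\cdot-z)$ in $L^1_{loc}(\R^2)$ and
\begin{equation}
\phi_i(f^n)\to t_i\quad\mbox{in }W^{1,1}_{loc}(z+S_i)\qquad\mbox{for }i=1,2,3.\label{strong}
\end{equation}
If $\lambda=0$, then $z=0$.
\end{prop}

\begin{proof}
{\bf 1.} We first extract a limiting partition. For each $s>\lambda$, rescaling \eqref{hyp} and using \eqref{MM} gives
\begin{equation}
\limsup_{n\to\infty}\sum_i\int_{T_s}\abs{\nabla\phi_i(f^n)}\,dx\leq\sigma s\qquad\mbox{and}\qquad\int_{T_s}W(f^n)\,dx\to0.\label{BV}
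\end{equation}
By compactness in $BV$ we may pass to a subsequence along which, at almost every point, each $\phi_i(f^n)$ converges and $W(f^n)\to0$. At such a point the bounded sequence $f^n$ can only accumulate at wells, and the $\phi_i$ tell the wells apart. Hence $f^n\to u_0:=\sum_ip_i\one_{F_i}$ a.e.\ and in $L^1_{loc}$, for a Borel partition $F_1,F_2,F_3$ of the plane. Since $\phi_i(f^n)\to t_i\one_{F_i}$, the $F_i$ have locally finite perimeter.

Let $\Gamma_{ij}:=\partial^*F_i\cap\partial^*F_j$, where $\partial^*$ is the reduced boundary. We recall the structure of such partitions, cf.\ \cite[Thm.~4.17]{AFP}: up to $\mH^1$-null sets, $\partial^*F_i$ is the disjoint union of $\Gamma_{ij}$ and $\Gamma_{ik}$, and on $\Gamma_{ij}$ the outer normal $\eta_{ij}$ of $F_i$ is the inner normal of $F_j$. Together with \eqref{tt}, \eqref{BV} and lower semicontinuity, this gives
\begin{equation}
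\sum_{i<j}c_{ij}\mH^1(\Gamma_{ij}\cap T_s)=\sum_it_i\Per(F_i;T_s)\leq\sigma s\qquad\mbox{for }s>\lambda.\label{upper}
\end{equation}
It also shows that the vector field $w:=\sum_ia_i\one_{F_i}$ has the derivative
\begin{equation}
Dw=\sum_{i<j}(a_j-a_i)\otimes\eta_{ij}\;\mH^1|_{\Gamma_{ij}}.\label{Dw}
\end{equation}

Call $s>\lambda$ {\it regular} if $f^n\to u_0$ at $\mH^1$-a.e.\ point of $\partial T_s$, and the inner trace of $w$ on $\partial T_s$ agrees $\mH^1$-a.e.\ with $w$. Almost every $s>\lambda$ is regular. For regular $s$, the map $f^n_s$ fits $T$ when $n$ is large, so in the limit $F_i$ contains at least half of $sI_{ik}$. Integrating in $s$, we get
\begin{equation}
\abs{F_i\cap T_s}>0\qquad\mbox{for all }s>\lambda\mbox{ and }i=1,2,3.\label{present}
\end{equation}

\vskip.1in\noindent
{\bf 2.} We claim that there are arbitrarily large regular values $s$ for which
\begin{equation}
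\mH^1(F_k\cap sL_k)=0\qquad\mbox{for }k=1,2,3.\label{clean}
\end{equation}
Apply Lemma \ref{slicing} to $U^n$ with $r=\rho_n$, and let $R\to\infty$. By \eqref{hyp},
\[
\int_{\rho_n/r_n}^\infty\beta(f^n_s)\,ds=\frac1{r_n}\int_{\rho_n}^\infty\beta(U^n_s)\,ds\leq\frac{\sigma\rho_n+C_2+12/\kappa}{r_n}.
\]
Fatou's Lemma then yields $\int_\lambda^\infty\liminf_n\beta(f^n_s)\,ds\leq\sigma\lambda$. If $s$ is regular and \eqref{clean} fails for some $k$, then $f^n\to p_k$ at some point of $sL_k$, so that $\liminf_n\beta(f^n_s)\geq t_k$. Such $s$ therefore form a set of finite measure, and the claim follows.

\vskip.1in\noindent
{\bf 3.} Now we calibrate. Let $s$ be as in Step 2. Almost everywhere on $sL_k$ the field $w$ equals $a_i$ or $a_j$, and $a_i\cdot\nu_k=a_j\cdot\nu_k=1$. The flux of $w$ through $\partial T_s$ is thus the perimeter $\sigma s$. By the divergence theorem, \eqref{Dw}, \eqref{sides} and \eqref{upper},
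\begin{equation}
\sigma s=(\dv w)(T_s)=\sum_{i<j}\int_{\Gamma_{ij}\cap T_s}(a_j-a_i)\cdot\eta_{ij}\,d\mH^1\leq\sum_{i<j}c_{ij}\mH^1(\Gamma_{ij}\cap T_s)\leq\sigma s.\label{calib}
\end{equation}
Equality holds throughout, and $s$ can be taken arbitrarily large. Hence $a_j-a_i=c_{ij}\eta_{ij}$ at $\mH^1$-a.e.\ point of $\Gamma_{ij}$. By \eqref{Dw}, the matrix-valued measure $Dw$ is then symmetric and positive semidefinite. Consequently $w=\nabla\psi$ for a convex function $\psi$ on $\R^2$.

Almost every point of $F_i$ is a critical point, hence a minimum point, of the convex function $\psi(x)-a_i\cdot x$. By \eqref{present} such points exist. Calling the minimum $b_i$, we have $\psi(x)\geq a_i\cdot x+b_i$ everywhere, with equality a.e.\ on $F_i$. So, a.e.\ on $F_i$, the $i$-th of these three affine functions is the largest. As the $a_i$ are not collinear, there is a point $z$ at which all three agree, and \eqref{sectors} shows that $F_i=z+S_i$ up to null sets. That is, $u_0=u^*(\cdot-z)$.

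If $\lambda=0$, then by \eqref{present} the origin belongs to the closure of each sector $z+S_i$, which forces $z=0$.

\vskip.1in\noindent
{\bf 4.} It remains to prove \eqref{strong}. Let $K\subset z+S_i$ be compact, and take $s$ as in Step 2 with $K\subset T_s$. The set $K$ meets no interface. So lower semicontinuity on the open set $T_s\setminus K$, and the equality in \eqref{calib}, give
\[
\liminf_{n\to\infty}\sum_\ell\int_{T_s\setminus K}\abs{\nabla\phi_\ell(f^n)}\,dx\geq\sum_\ell t_\ell\Per(F_\ell;T_s)=\sigma s.
\]
Comparing with \eqref{BV}, we see that $\int_K\abs{\nabla\phi_i(f^n)}\,dx\to0$. We already know that $\phi_i(f^n)\to t_i$ in $L^1(K)$, so \eqref{strong} follows.
\end{proof}

\section{Locating the junction}\label{center}

We return to the minimizers $u^n$. A pair $(x,\rho)\in\R^2\times[1,\infty)$ will be called a {\it core} of $u^n$, of radius $\rho$, if $u^n(x+s\,\cdot)$ fits $T$ for all $s\geq\rho$. Cores exist by \eqref{start}. For each $n$ we select a core $(x_n,\rho_n)$ whose radius is less than twice the infimum of the radii of all cores of $u^n$, and we put
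\[
U^n:=u^n(x_n+\cdot).
\]
Given $s\geq\rho_n$, apply Lemma \ref{slicing} to $U^n$ on $[s,R]$, with $R$ so large that \eqref{start} holds at $x=x_n$. The result is $E(U^n,T_s)\leq\sigma s+C_2$. Thus $U^n$ and $\rho_n$ satisfy \eqref{hyp}.

\begin{prop}\label{bounded}
The radii $\rho_n$ are bounded, and $\abs{x_n}/n\to0$.
\end{prop}

\begin{proof}
{\bf 1.} Suppose that $\rho_n\to\infty$ along a subsequence. Let $z$ be the point provided, along a further subsequence, by Proposition \ref{rigid} with $r_n=\rho_n$. By our selection, $(x_n+\rho_nz,\rho_n/2)$ is not a core. So for large $n$ there is an $s_n\geq\rho_n/2$ such that
\[
g^n(y):=U^n(\rho_nz+s_ny)\quad\mbox{does not fit }T.
\]
We claim that, along a subsequence,
\begin{equation}
\phi_i(g^n)\to t_i\quad\mbox{in }W^{1,1}_{loc}(S_i)\qquad\mbox{for }i=1,2,3.\label{gn}
\end{equation}
We may assume that $s_n/\rho_n$ has a limit in $[1/2,\infty]$. If the limit is finite, we write
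\[
g^n(y)=U^n_{\rho_n}\Big(z+\frac{s_n}{\rho_n}\,y\Big),
\]
and \eqref{gn} follows from \eqref{strong} by a change of variables. If it is infinite, we write instead
\[
g^n(y)=U^n_{s_n}\Big(y+\frac{\rho_n}{s_n}\,z\Big).
\]
The shifts tend to zero, and \eqref{gn} follows from Proposition \ref{rigid} applied with $r_n=s_n$ and $\lambda=0$.

Now let $J$ be the closed subsegment of $I_{ik}$ that starts at $a_i$ and has three quarters of its length. It is a compact subset of $S_i$. So by \eqref{gn} and the trace theorem in $W^{1,1}$, we have $\phi_i(g^n)\to t_i$ in $L^1(J)$. The mean of $\phi_i(g^n)$ over $I_{ik}$ is therefore at least $\frac34t_i-o(1)$. Hence $g^n$ fits $T$ for large $n$, a contradiction.

\vskip.1in\noindent
{\bf 2.} Let $r_n:=n+\abs{x_n}$, and consider any subsequence along which $x_n/r_n$ converges, say to $\xi$. By Step 1, Proposition \ref{rigid} applies with $\lambda=0$, so $U^n_{r_n}\to u^*$ in $L^1_{loc}$ along a further subsequence. On the other hand, if $\abs y>1$ then $x_n+r_ny\notin B_n$. By Lemma \ref{comparison}, for almost every such $y$,
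\[
U^n_{r_n}(y)=v_{r_n}\Big(y+\frac{x_n}{r_n}\Big)\to u^*(y+\xi).
\]
Thus $u^*(\cdot+\xi)=u^*$ a.e.\ outside $B_1$. This requires $\xi$ to be parallel to each of the three rays of $u^*$, so $\xi=0$. We conclude that $\abs{x_n}/(n+\abs{x_n})\to0$, which is the second assertion.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The map $U^n$ is bounded by $M$, and it minimizes $E$ and solves \eqref{PDE} in the disc $B_{n-\abs{x_n}}$. By Proposition \ref{bounded} these discs exhaust the plane. Interior elliptic estimates give a subsequence converging in $C^1_{loc}(\R^2)$ to an admissible solution $U$ of \eqref{PDE}. It is of class $C^2$ by Schauder theory.

Let $K$ and $V$ be as in \eqref{locmin}. The map $\varphi:=\Pi(V)-U$ is bounded, belongs to $H^1$ and vanishes outside $K$. So $E(U^n,K)\leq E(U^n+\varphi,K)$ for large $n$, and in the limit
\[
E(U,K)\leq E(\Pi(V),K)\leq E(V,K).
\]

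Finally, let $\rho:=\sup_n\rho_n<\infty$. Both conditions in \eqref{hyp} are preserved under $C^1_{loc}$ convergence, so
\[
U_s\mbox{ fits }T\quad\mbox{and}\quad E(U,T_s)\leq\sigma s+C_2\qquad\mbox{for all }s\geq\rho.
\]
We may therefore apply Proposition \ref{rigid}, with $\lambda=0$, to the constant sequence $U$ and to any $r_n\to\infty$. It shows that every sequence of blowdowns $U_{r_n}$ has a subsequence converging to $u^*$ in $L^1_{loc}$. This proves \eqref{limit}.
\end{proof}

\end{document}
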